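\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restated}{Theorem~\ref{thm:main} (general form)}

\newcommand{\GfT}{\mathtt{GfT}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\OPM}{\texttt{OPM}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{A Simple Analysis of an Online Truthful Mechanism\\ for Multi-sided Markets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online exchange has to set prices and make matches before it has met all of its participants, each of whom may lie to it. Feldman and Gonen (2016) showed that, in a large market of advertisers, mediators and users with a random arrival order, these handicaps cost almost nothing. Their Observe and Price Mechanism is budget balanced, is truthful and continuously individually rational for all three kinds of players, and obtains nearly the optimal gain from trade.

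We give a short, self-contained proof of their theorem, with a slightly better competitive ratio. The proof describes the mechanism by two queues which also hold the users and slots that the mechanism only observes. These take up equally many positions in the two queues, so whether a later user or slot trades is decided by comparing its position in one queue with the length of the other. This rule yields the incentive properties. It also reduces the competitive analysis to Chebyshev's inequality for four fixed sets, with no conditioning and no second round of sampling.

\medskip
\noindent\textbf{Keywords:} Multi-sided markets, online mechanisms, random arrival order, gain from trade
\end{abstract}

\section{Introduction}

Advertising exchanges, like many other electronic markets, stand between strategic buyers and strategic sellers who show up over time. The operator of such a market would like to elicit true reports, keep participation voluntary, avoid a deficit and generate a large gain from trade. By the theorem of Myerson and Satterthwaite~\cite{MS83}, the last goal has to be relaxed even offline. Early studies of dynamic double auctions include those of Wurman et al.~\cite{WWW98}, Blum et al.~\cite{BSZ02} and Bredin et al.~\cite{BPD07}.

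Feldman and Gonen~\cite{FGonline} considered a market in which advertisers buy access to users, the users are represented by mediators, and the advertisers and mediators arrive in a random order. Their Observe and Price Mechanism ({\OPM}) watches a short prefix of the input and derives from it one price for each side. It then matches the users and advertising slots that accept these prices on a first come, first served basis. They proved that {\OPM} meets the first three goals exactly, and the fourth up to an error that vanishes in large markets.

The main obstacle in the analysis is rationing. Supply and demand at the learned prices usually differ, so some users or slots remain unmatched, and the sets competing for a match depend on the observed prefix. The proof in~\cite{FGonline} therefore has two stages. The first locates the prices. The second estimates the remaining supply and demand from above and below, samples an auxiliary random suffix of the input, conditions on the prefix, and applies a concentration bound again to show that the suffix absorbs the imbalance.

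In this work we remove the second stage. We let the observed users and slots that would have accepted the prices stand in line with everybody else. By the choice of the prices, there are exactly as many of the former as of the latter, so their presence does not change who is matched. Each line is now a rearrangement of the best few users, or slots, of the \emph{entire} market. Thus, once the prices are located, both the length of a line and the positions in it are bounded in terms of sets that do not depend on the prefix.

\subsection{Our Result}

We use the economic notions of~\cite{FGonline}. A mechanism is \emph{budget balanced} if it never pays the mediators more than it collects from the advertisers. It is \emph{three-sided incentive compatible} if truthfulness is a weakly dominant strategy for every advertiser, for every mediator whose users are truthful, and for every user whose mediator is truthful. It is \emph{three-sided continuously individually rational} if each such player, when truthful, has a utility that starts at $0$ and never drops from one arrival to the next, whatever the others report. We establish these properties for every arrival order and every outcome of the coins.

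The parameter $\alpha$ below bounds the capacity of any advertiser, and the number of users of any mediator, as a fraction of the size of the optimal trade.

\begin{theorem}\label{thm:main}
The mechanism {\OPM} of~\cite{FGonline} has a competitive ratio of at least $1-8\sqrt[6]{\alpha}$, and it satisfies budget balance, three-sided continuous individual rationality and three-sided incentive compatibility.
\end{theorem}

This implies Theorem~1.1 of~\cite{FGonline}, where the ratio is $1-9.5\sqrt[6]{\alpha}-10e^{-2/\sqrt[3]{\alpha}}$. That paper also proves the ratio $1-r-22r^{-1}\sqrt[3]{\alpha}-10e^{-2/\sqrt[3]{\alpha}}$ for every sampling rate $r\in(0,1/2]$, and we obtain $1-r-12r^{-1}\sqrt[3]{\alpha}$ in the same range. Our calculations are shortest when the safety margin used in setting the prices is left as a free parameter. As a by-product, a different choice of the parameters gives the ratio $1-17\sqrt[4]{\alpha}$.

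\subsection{Additional Related Work}

The only earlier proof of the theorem that we know of is that of Feldman and Gonen, which adapts their analysis of an offline mechanism~\cite{FGoffline}. Our comparisons refer to the text of~\cite{FGonline}; see also their later paper~\cite{FG18}, which includes experiments. The model and the mechanism are theirs, and so are several ingredients that we keep and prove again: splitting the gain from trade at a fixed price, Observation~\ref{obs:between} and its use to locate the prices between the optimal trade and a trimmed copy of it, and the quota and critical value arguments for truthfulness. The critical value argument goes back to Vickrey~\cite{V61}. Our contribution is the queue description in Lemma~\ref{lem:queues} and the treatment of rationing that it allows.

Learning prices from a random sample is a technique of Goldberg et al.~\cite{GHW01}. Segal-Halevi et al.~\cite{SHA18} apply it to offline multi-unit double auctions, and one of their mechanisms rations the long side in a random order. Their analysis also exploits the equality of supply and demand inside the sample, in their case to bound the error of the learned price. Koutsoupias and Lazos~\cite{KL18} study a different random order market, in which single-unit traders must be served on arrival. Finally, representing a random order by independent arrival times is a standard device for secretary problems (see, for example,~\cite{FNS11}).

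\section{Model and Definitions}

A market has advertisers $A$, mediators $M$ and users $P$. Every user $p$ belongs to one mediator and incurs a cost $c(p)\ge 0$ if she is assigned. Every advertiser $a$ has a capacity $u(a)$ and a value $v(a)\ge 0$, and we regard her as owning $u(a)$ \emph{slots} $b$ of value $v(b)=v(a)$. Let $B$ be the set of all slots. We call the advertisers and mediators \emph{entities}, the users and slots \emph{items}, and the sets $P$ and $B$ the two \emph{sides}. An \emph{assignment} $S$ is a matching of users to slots, and its gain from trade is
\[
	\GfT(S)=\sum_{(p,b)\in S}[v(b)-c(p)] \enspace.
\]

The utility of a user is the money she receives, less her cost if she is assigned. The utility of a mediator is the money the mechanism pays him, less the costs of his assigned users; forwarding money to these users does not affect it. An advertiser who gets $j$ users has utility $\min\{j,u(a)\}\cdot v(a)$ less her charge.

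The mechanism knows the number of entities in advance. They arrive in a uniformly random order, and every item is said to arrive together with its owner. An arriving advertiser reports a capacity and a value. An arriving mediator reports a list of users and costs, after his users have reported their costs to him. All reports are non-negative, and any of them may be false.\footnote{As is implicit in~\cite{FGonline}, whatever a mediator reports, each unit he sells has to be supplied by a distinct actual user of his.} After each arrival the mechanism may irrevocably add pairs involving the newcomer to its assignment, charge advertisers, pay mediators, and recommend payments from mediators to their users. A user or an advertiser is \emph{truthful} if her report is correct. A mediator is \emph{truthful} if he passes on exactly the reports of his users and follows the recommendations.

Let $\OPT$ be the maximum gain from trade of an assignment. A mechanism is \emph{$\rho$-competitive} if its expected gain from trade with truthful players is at least $\rho\cdot\OPT$.

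\subsection{Comparison of Costs and Values}

As in~\cite{FGonline}, ties between items of different entities are broken by an order on the entities that is independent of the reports and of the arrival order. We treat this order as fixed. Ties among the users of one mediator are broken by the order in his report, and ties among the slots of one advertiser are broken arbitrarily. All costs and values are thereby placed in one strict order, which is used whenever items are compared. A user is \emph{better} than another if her cost is lower, and a slot is better than another if its value is higher.

\subsection{Canonical Assignment}

For $P'\subseteq P$ and $B'\subseteq B$, the \emph{canonical assignment} $S_c(P',B')$ matches the $i$-th best user of $P'$ with the $i$-th best slot of $B'$ whenever both exist and the cost is below the value. The matched indices form a prefix $1,2,\dotsc,|S_c(P',B')|$.

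Let $p_1,p_2,\dotsc$ and $b_1,b_2,\dotsc$ list $P$ and $B$ from best to worst, and put $\tau=|S_c(P,B)|$, $P_o=\{p_1,\dotsc,p_\tau\}$ and $B_o=\{b_1,\dotsc,b_\tau\}$. The assumption of~\cite{FGonline}, and ours, is that $\tau>0$ and the mechanism is given $\alpha\in[1/\tau,1]$ such that no entity owns more than $\alpha\tau$ items.

Let $\ell=\max\{c(p_\tau),v(b_{\tau+1})\}$, omitting the second term if $b_{\tau+1}$ does not exist. Define the \emph{surplus} of an item by $w(p)=\ell-c(p)$ for users and $w(b)=v(b)-\ell$ for slots, and write $w(Y)$ for the total surplus of a set $Y$. The gain from trade of any assignment equals the total surplus of the items it matches.

\begin{observation}\label{obs:surplus}
The surplus is non-negative on $P_o\cup B_o$, and $\OPT=w(P_o\cup B_o)$.
\end{observation}
\begin{proof}
By the definition of $\tau$, each of $c(p_\tau),v(b_{\tau+1})$ is at most each of $v(b_\tau),c(p_{\tau+1})$, whenever these exist. So $\ell$ lies between the two pairs, and $w$ is non-negative on $P_o\cup B_o$ and non-positive elsewhere. Hence no assignment gains more than $w(P_o\cup B_o)$, which is the gain of $S_c(P,B)$.
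\end{proof}

\begin{observation}\label{obs:between}
The size of $S_c(P',B')$ lies between $|P'\cap P_o|$ and $|B'\cap B_o|$.
\end{observation}
\begin{proof}
If $i$ is at most both numbers, then the $i$-th best user $p$ of $P'$ and the $i$-th best slot $b$ of $B'$ satisfy $c(p)\le c(p_\tau)<v(b_\tau)\le v(b)$, so they are matched. If $i$ exceeds both numbers and $p,b$ exist, then $c(p)\ge c(p_{\tau+1})>v(b_{\tau+1})\ge v(b)$, so they are not.
\end{proof}

\section{The Mechanism}

We now recall {\OPM}. We state it with a sampling rate $r\in(0,1/2]$ and a margin $\delta>0$; the mechanism of~\cite{FGonline} is the case $\delta=r^{-1}\sqrt[3]{\alpha}$. The items, costs and values in its description are the reported ones.

\medskip
\noindent\rule{\linewidth}{0.8pt}\\
\textbf{Mechanism 1:} Observe and Price Mechanism ({\OPM})~\cite{FGonline}\\[-1.5ex]
\rule{\linewidth}{0.8pt}
\begin{enumerate}
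	\item Draw a number from the binomial distribution with parameters $|A|+|M|$ and $r$, and let that many entities arrive without trading. These entities and their items are \emph{observed}.
	\item Let $s$ be the size of the canonical assignment of the observed items, and let $k=\lceil(1-2\delta)s\rceil$. If $k\le 0$, make no trades at all. Otherwise, the \emph{thresholds} $\hat p$ and $\hat b$ are the $k$-th best observed user and slot. An unobserved item is \emph{assignable} if it is better than the threshold of its side. It is \emph{waiting} if it is assignable, has arrived and is still unassigned.
	\item For each further arriving entity $e$:
	\begin{enumerate}
		\item While $e$ has a waiting item and some item of the opposite side is waiting, pair $e$ with the earliest entity owning a waiting item of the opposite side. Within this pair, assign the mediator's cheapest waiting user to a waiting slot of the advertiser, charge the advertiser $v(\hat b)$ and pay the mediator $c(\hat p)$.
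		\item Recommend that every mediator bring the total payment of each of his assigned users up to the cost of his cheapest waiting user, or up to $c(\hat p)$ if none of his users is waiting.
	\end{enumerate}
\end{enumerate}
\vspace{-1.5ex}
\noindent\rule{\linewidth}{0.8pt}
\medskip

The rest of the paper proves the following statement.

\begin{restated}
For all $r\in(0,1/2]$ and $\delta>0$, {\OPM} satisfies budget balance, three-sided continuous individual rationality and three-sided incentive compatibility, and its competitive ratio is at least
\[
	\max\Big\{0,\;1-r-10\delta-\frac{6\alpha}{r\delta^2}\Big\} \enspace.
\]
\end{restated}

For $\delta=r^{-1}\sqrt[3]{\alpha}$ we have $6\alpha/(r\delta^2)=6r^2\delta\le 2\delta$, so the ratio is at least $1-r-12r^{-1}\sqrt[3]{\alpha}$. The rate chosen in~\cite{FGonline} is $r=\min\{1/2,4\sqrt[6]{\alpha}\}$. If $\sqrt[6]{\alpha}\le 1/8$, this gives $1-7\sqrt[6]{\alpha}$, and otherwise $1-8\sqrt[6]{\alpha}$ is negative. Thus, the form stated in the introduction follows. In the same way, $r=\delta=\min\{1/2,\sqrt[4]{\alpha}\}$ gives $1-17\sqrt[4]{\alpha}$.

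\begin{observation}\label{obs:budget}
{\OPM} is budget balanced, and with truthful players its gain from trade is never negative.
\end{observation}
\begin{proof}
If there is any trade, then $1\le k\le s$, so the canonical assignment of the observed items matches $\hat p$ with $\hat b$. Hence every pair $(p,b)$ formed by {\OPM} obeys $c(p)<c(\hat p)<v(\hat b)<v(b)$.
\end{proof}

Everything else rests on the following description of the assignment. Suppose that $k\ge 1$. For a side $X\in\{P,B\}$, let the \emph{queue} $Q_X$ consist of all the items of $X$ that are better than its threshold, \emph{including the observed ones}, listed in order of arrival. The users of one mediator are listed by increasing cost. The slots of one advertiser are interchangeable, and we assume that they are filled in the order listed.

\begin{lemma}\label{lem:queues}
An assignable item is eventually assigned if and only if its position in its queue is at most the length of the other queue.
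\end{lemma}
\begin{proof}
We first check by induction that, between arrivals, at most one side has waiting items. If nothing waits on the side opposite to a newcomer, the claim persists and no trade is made. Otherwise, the only waiting items on the newcomer's side are its own, and Step~3(a) runs until one of the sides has no waiting item. This also shows that every trade joins the first waiting item of $Q_P$ with the first waiting item of $Q_B$.

Each threshold is the $k$-th best observed item of its side, so each queue consists of exactly $k-1$ observed items followed by the assignable ones. Therefore {\OPM} matches position $k$ with position $k$, then position $k+1$ with position $k+1$, and so on. At the end at most one side has waiting items, so the shorter queue is exhausted.
\end{proof}

\subsection{The Incentive Properties of {\OPM}}

Fix the arrival order, the coins, an entity $e$ and the reports of all other entities. If $e$ is observed, or if $e$ is unobserved and $k\le0$, then $e$ and its users (if any) neither trade nor receive or pay money, whatever they report. So assume that $e$ is unobserved and $k\ge1$. Define the \emph{quota} $q$ of $e$ as the length of the opposite queue minus the number of items that earlier entities have in the queue of $e$'s side, or as $0$ if this difference is negative. The report of $e$ affects neither the thresholds nor $q$, and Lemma~\ref{lem:queues} says that
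\begin{equation}\label{eq:quota}
	\text{{\OPM} assigns the first $q$ assignable items of $e$, or all of them if there are fewer.}
\end{equation}

\begin{lemma}
If $e$ is a truthful mediator, then truthfulness is optimal for each user $p$ of $e$, and under it her utility never drops.
\end{lemma}
\begin{proof}
Assume $q\ge 1$, since otherwise $p$ is never assigned or paid. Let $c'$ be the $q$-th smallest cost reported by the other users of $e$ (or $\infty$ if there are fewer than $q$ of them). The number $z=\min\{c(\hat p),c'\}$ does not depend on the report of $p$. By~\eqref{eq:quota}, she is assigned if she reports less than $z$, and is not assigned if she reports more.

Suppose she is assigned. If $e$ has more than $q$ assignable users, then the cheapest one left waiting at the end has cost $c'=z$. Otherwise nobody is left waiting and fewer than $q$ of the other users are assignable, so $c(\hat p)=z$. In both cases her total payment is $z$. Thus, every report gives her either $z-c(p)$ or $0$, and the true report gives her the larger of the two.

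Once a truthful $p$ is assigned, her total payment after each arrival is the minimum of $c(\hat p)$ and the reported costs of the waiting users of $e$. All these numbers are at least $c(p)$, and their minimum cannot decrease because the set of waiting users of $e$ only shrinks.
\end{proof}

\begin{lemma}
If $e$ is an advertiser, or a mediator whose users are truthful, then truthfulness is optimal for $e$, and under it the utility of $e$ never drops.
\end{lemma}
\begin{proof}
Each actual item of $e$ has a \emph{profit} which $e$ earns if it is assigned and which no report can change: $c(\hat p)-c(p)$ for a user $p$, and $v(b)-v(\hat b)$ for a slot $b$. A user bought beyond the true capacity contributes $-v(\hat b)\le 0$. By~\eqref{eq:quota}, no report earns more than the largest total profit of a set of at most $q$ actual items of $e$.

Under the true report, all items of positive profit are assignable, no item of negative profit is assignable, and the items are served in order of non-increasing profit. So by~\eqref{eq:quota} this upper bound is attained, and every trade adds a non-negative amount to the utility.
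\end{proof}

\subsection{The Competitive Ratio of {\OPM}}

From here on all players are truthful. Put $\eta=6\alpha/(r\delta^2)$ and $\theta=1-5\delta$. By Observation~\ref{obs:budget} we may assume that $r+10\delta+\eta<1$. In particular, $\delta<1/10$, $r<\theta$ and $\delta>\alpha\ge1/\tau$. Let $\tilde P\subseteq P_o$ and $\tilde B\subseteq B_o$ consist of the best
\[
	n=\lfloor(1-4\delta)\tau\rfloor\ge(1-4\delta)\tau-1\ge\theta\tau
\]
users and slots, respectively.

Generate the arrival order by giving the entities independent uniform \emph{arrival times} in $[0,1]$. The resulting order is uniform and independent of the sorted list of times, and the number of times in $[0,r]$ has the binomial distribution of Step~1. We may therefore take the observed entities to be those that arrive by time $r$.

Let $N(Y,t)$ be the number of items of a set $Y$ that arrive by time $t$. Let $\cE$ be the event that, for both sides $X\in\{P,B\}$,
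\begin{equation}\label{eq:event}
	\big|N(Y,t)-t|Y|\big|<\delta t\tau
	\qquad\text{for } (Y,t)=(\tilde X,r),\ (X_o,r),\ (X_o,\theta) \enspace.
\end{equation}

\begin{observation}\label{obs:probability}
$\Pr[\neg\cE]\le\eta$.
\end{observation}
\begin{proof}
Consider one of the six pairs $(Y,t)$, and let $y_e\le\alpha\tau$ be the number of items of $Y$ owned by entity $e$. Then $N(Y,t)$ has mean $t|Y|$ and variance $t(1-t)\sum_e y_e^2\le t\cdot\alpha\tau\cdot|Y|\le t\alpha\tau^2$. By Chebyshev's inequality, the pair violates~\eqref{eq:event} with probability at most $\alpha/(t\delta^2)\le\eta/6$. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:served}
If $\cE$ occurs, then {\OPM} assigns only items of $P_o\cup B_o$, and it assigns every item of $\tilde P\cup\tilde B$ whose arrival time is in $(r,\theta]$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:between}, $s$ lies between $N(P_o,r)$ and $N(B_o,r)$, so $(1-\delta)r\tau<s<(1+\delta)r\tau$. Since $(1-2\delta)(1-\delta)\ge1-3\delta$ and $(1-2\delta)(1+\delta)\le1-\delta$, we get for each side $X$
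\[
	N(\tilde X,r)<rn+\delta r\tau\le(1-3\delta)r\tau<(1-2\delta)s<(1-\delta)r\tau<N(X_o,r) \enspace.
\]
Hence $N(\tilde X,r)<k\le N(X_o,r)$. This means that $k\ge1$ and that the threshold of $X$, being its $k$-th best observed item, belongs to $X_o\setminus\tilde X$. Consequently,
\[
	\tilde X\subseteq Q_X\subseteq X_o \qquad\text{for both sides } X \enspace,
\]
which gives the first claim. Now let an item of $\tilde X$ arrive during $(r,\theta]$. It is an unobserved member of $Q_X$, and thus assignable. Its position in $Q_X$ is an integer which is at most
\[
	N(X_o,\theta)<(\theta+\delta)\tau=(1-4\delta)\tau \enspace,
\]
and so is at most $n$. The other queue contains the best $n$ items of its side, so by Lemma~\ref{lem:queues} the item is assigned.
\end{proof}

The next corollary completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}
The assignment $\hat S$ produced by {\OPM} obeys $\mathbb{E}[\GfT(\hat S)]\ge(1-r-10\delta-\eta)\cdot\OPT$.
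\end{corollary}
\begin{proof}
In every outcome,
\[
	\GfT(\hat S)\ge\sum_{x\in\tilde P\cup\tilde B}w(x)\cdot\mathbf{1}\big[\text{$\cE$ occurs and $x$ arrives during $(r,\theta]$}\big] \enspace.
\]
When $\cE$ occurs this follows from Lemma~\ref{lem:served}, as $w$ is non-negative on $P_o\cup B_o$. Otherwise it follows from Observation~\ref{obs:budget}. By Observation~\ref{obs:probability}, each indicator has expectation at least $\theta-r-\eta>0$.

Moreover, $\tilde X$ consists of $n\ge\theta\tau$ items of the largest surplus among the $\tau$ items of $X_o$, so $w(\tilde X)\ge\theta\cdot w(X_o)$. Using Observation~\ref{obs:surplus}, we conclude that
\[
	\mathbb{E}[\GfT(\hat S)]\ge(1-5\delta-r-\eta)(1-5\delta)\cdot\OPT\ge(1-r-10\delta-\eta)\cdot\OPT \enspace. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSZ02}
A.~Blum, T.~Sandholm and M.~Zinkevich.
Online algorithms for market clearing.
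In \emph{SODA}, 2002.

\bibitem{BPD07}
J.~Bredin, D.~C. Parkes and Q.~Duong.
Chain: A dynamic double auction framework for matching patient agents.
\emph{Journal of Artificial Intelligence Research}, 30, 2007.

\bibitem{FGoffline}
M.~Feldman and R.~Gonen.
Double-sided markets with strategic multi-dimensional players.
arXiv:1603.08717, 2016.

\bibitem{FGonline}
M.~Feldman and R.~Gonen.
Online truthful mechanisms for multi-sided markets.
arXiv:1604.04859, 2016.

\bibitem{FG18}
M.~Feldman and R.~Gonen.
Multi-sided advertising markets: Dynamic mechanisms and incremental user compensations.
In \emph{GameSec}, 2018.

\bibitem{FNS11}
M.~Feldman, J.~Naor and R.~Schwartz.
Improved competitive ratios for submodular secretary problems.
In \emph{APPROX}, 2011.

\bibitem{GHW01}
A.~V. Goldberg, J.~D. Hartline and A.~Wright.
Competitive auctions and digital goods.
In \emph{SODA}, 2001.

\bibitem{KL18}
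E.~Koutsoupias and P.~Lazos.
Online trading as a secretary problem.
In \emph{SAGT}, 2018. arXiv:1812.11149.

\bibitem{MS83}
R.~B. Myerson and M.~A. Satterthwaite.
Efficient mechanisms for bilateral trading.
\emph{Journal of Economic Theory}, 29(2):265--281, 1983.

\bibitem{SHA18}
E.~Segal-Halevi, A.~Hassidim and Y.~Aumann.
MUDA: A truthful multi-unit double-auction mechanism.
In \emph{AAAI}, 2018. arXiv:1712.06848.

\bibitem{V61}
W.~Vickrey.
Counterspeculation, auctions, and competitive sealed tenders.
\emph{Journal of Finance}, 16(1):8--37, 1961.

\bibitem{WWW98}
P.~R. Wurman, W.~E. Walsh and M.~P. Wellman.
Flexible double auctions for electronic commerce: Theory and implementation.
\emph{Decision Support Systems}, 24(1):17--27, 1998.

\end{thebibliography}

\end{document}
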